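# Ideals of the Fourier–Stieltjes algebra of a tree group: a short proof by moving a pole

Claude

*Autonomous unpublished manuscript*

**Abstract.** Heinig, de Laat and Siebenand classified the group $C^*$-algebras whose duals are ideals of $B(G)$, for vertex- and boundary-transitive tree groups with Tits' independence property: they are the algebras $C^*_{L^{p+}}(G)$. Their proof uses KK-theory, the Kunze–Stein phenomenon and the classification of irreducible representations. We give a short, self-contained proof that uses none of these. Multiplication by Haagerup's function $t^{|g|}$ dilates a generating function, and so moves its poles. The proof does not need vertex-transitivity. In a supplement we determine exactly when these algebras are abstractly isomorphic to $C^*_r(G)$.

## 1. Introduction

Throughout, $T$ is a semi-homogeneous tree of degree $(d_0,d_1)$ with $d_0\ge d_1\ge2$ and $d_0\ge3$. The group $G\le\operatorname{Aut}(T)$ is closed, non-compact and transitive on the boundary $\partial T$. Representations are unitary.

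A *group $C^*$-algebra* $A$ is a completion of $C_c(G)$ in a $C^*$-norm between the reduced and the universal norm. Its dual $A^*$ is a $G$-invariant subspace of the Fourier–Stieltjes algebra $B(G)$, through the pairing $\langle\psi,f\rangle=\int\psi f$. An *$L^s$-representation* is one whose coefficients on some dense subspace lie in $L^s(G)$. For $2\le p\le\infty$, the algebra $C^*_{L^{p+}}(G)$ is the completion defined by the representations that are $L^s$ for all $s>p$. For $p=\infty$ it is $C^*(G)$.

Removing an edge $e$ cuts $T$ into two *sides* $H$ and $H'$. Let $R(H)$ be the subgroup of $G$ fixing every vertex outside $H$. Then $R(H)$ and $R(H')$ are commuting compact subgroups of the pointwise stabiliser $G_e$. *Tits' independence property* says that $G_e=R(H)R(H')$ for every $e$.

The main theorem is the following.

**Theorem 1.** *Suppose that $T$ is homogeneous and $G$ has the independence property. If $A$ is a group $C^*$-algebra and $A^*$ is an ideal of $B(G)$, then $A=C^*_{L^{p+}}(G)$ for a unique $p\in[2,\infty]$.*

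On the way we prove the next result, which needs neither extra hypothesis.

**Theorem 2.** *For $2\le q<p\le\infty$, the canonical map $C^*_{L^{p+}}(G)\to C^*_{L^{q+}}(G)$ is not injective.*

### Previous results

Theorem 1, for vertex-transitive $G$, is Theorem B of Heinig, de Laat and Siebenand [HLS]. (References to [HLS] are to the arXiv version.) Their proof, the only one I know, follows a K-theoretic strategy of Siebenand [Sie]. Theorem 2 is due to Samei and Wiersma [SW] and is Theorem A of [HLS]. Its prototype is Okayasu's theorem for free groups [Oka].

### What is new

Each substantial input of the earlier proof is replaced by a direct argument.

| Step | Input in [HLS] | Here |
|---|---|---|
| The radial spectrum of an ideal has no gaps | K-amenability [JV], KK-equivalence of exotic completions [BEW], the six-term sequence | The substitution $u\mapsto tu$ (Proposition 7) |
| The radial spectrum of $C^*_{L^{p+}}(G)$ | The Kunze–Stein property [Neb], the integrability theorem of [SW], the classification of positive definite spherical functions | Hölder's inequality and a geometric series (Proposition 6) |
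| Non-spherical representations are tempered | The theory of special and super-cuspidal representations [Ama] | One product of projections (Lemma 8) |

Vertex-transitivity is also removed from Theorem 1. The proofs of Theorems 1 and 2 occupy Sections 2–4. Beyond basic functional analysis, they use two textbook facts.

* *Stieltjes inversion.* A finite positive measure $\nu$ on $\mathbb R$ vanishes on any open interval to which $\int(z-x)^{-1}d\nu(x)$ extends continuously from the lower half-plane with real values.
* *Godement's theorem* [Dix, 13.8.6]. A continuous positive definite function in $L^2(G)$ is a diagonal coefficient of the regular representation.

Section 5 is a supplement on the remaining result of [HLS], Theorem C. That result asserts conclusion (i) below for all degrees, but this turns out to be false.

**Theorem 3.** *Suppose that $G$ has the independence property.*

*(i) If $d_0=d_1$ or $d_1=2$, every group $C^*$-algebra $A\ne C^*(G)$ whose dual is an ideal is abstractly isomorphic to $C^*_r(G)$.*

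*(ii) If $d_0>d_1\ge3$, this fails for $A=C^*_{L^{p+}}(G)$ whenever $1+\frac{\log(d_0-1)}{\log(d_1-1)}\le p<\infty$.*

### Borrowed ideas

The radial recurrence and its generating function are classical (see [FN]), and Lemma 5(iii) goes back to Kesten. The functions $t^{|g|}$ are Haagerup's [Haa], and they are the test functions in [Oka] and [SW]. Yamagami [Yam] studies them on free groups by Stieltjes inversion. Wiersma [Wie] proved the analogue of Theorem 1 for $\mathrm{SL}(2,\mathbb R)$ using Repka's tensor product decompositions; Proposition 7 is an elementary substitute for such decompositions. Using independence to control coefficients is Ol'shanskii's idea [Ols].

## 2. The radial algebra

If $d_1=2$, erase the vertices of degree two. This changes neither $G$, nor the boundary, nor the independence property. So assume from now on that $d_0\ge d_1\ge3$. Fix a vertex $o$ of degree $d_0$, put $K=G_o$, and give $K$ Haar measure $1$.

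The following lemma is standard (compare [BM, Lemma 3.1.1]).

**Lemma 4.** *For every edge $e$, the group $G_e$ is transitive on the ends of each side of $e$.*

*Proof.* Countably many translates of any $K$-orbit cover $\partial T$, so the $K$-orbits are open by Baire's theorem. By compactness there is $N$ such that two ends lie in the same $K$-orbit whenever their rays from $o$ share $N$ edges. By conjugation, the same holds for $G_x$ and rays from $x$, for every $x\in Go$.

The infinite set $Go$ accumulates at some end, hence at every end. Given two ends on one side of $e$, choose $x\in Go$ on the other side, at distance at least $N$ from $e$. Some element of $G_x$ carries one end to the other. It fixes the common part of their rays from $x$, which contains $e$. ∎

Any two ends lie on the same side of some edge at a given vertex $v$, because $\deg v\ge3$. Hence:

* **(T1)** $G_v$ is transitive on every sphere about $v$.
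* **(T2)** If $e$ is an edge at $v$, then $G_e$ is transitive on the other edges at $v$.

By (T1), the orbit $X=Go=G/K$ consists either of all vertices or of those at even distance from $o$. In the first case give $X$ the edges of $T$ and put $b=1$. In the second, join points of $X$ at distance two and put $b=d_1-1$. In both cases put
$$a=d_0-1\ge b,\qquad Q=ab\ge2 .$$
The graph $X$ is a tree of cliques: every vertex lies in $a+1$ maximal cliques, each with $b+1$ vertices. A reader interested only in vertex-transitive groups can take $b=1$ and $X=T$ throughout.

Let $|g|$ be the distance in $X$ from $o$ to $go$. By (T1), the sets $\{|g|=n\}$ are the double cosets of $K$. They are symmetric, so $G$ is unimodular. Let $\chi_n$ be their indicator functions. Then $\|\chi_n\|_1=(Q+b)Q^{n-1}$ for $n\ge1$. In the convolution algebra $C_c(G)$ put
$$P=\chi_0,\qquad m=\chi_1-(b-1)P .$$
Thus $P$ is a projection and $m$ is self-adjoint.

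Right convolution by $\chi_1$ is the adjacency operator of $X$. A vertex other than $o$ has one neighbour closer to $o$, has $b-1$ at the same distance, and has $Q$ further away. Therefore
$$\chi_1m=\chi_2+(Q+b)P,\qquad \chi_nm=\chi_{n+1}+Q\chi_{n-1}\quad(n\ge2).$$
Comparing coefficients gives, in $L^1(G)$,
$$(P-um+Qu^2P)\sum_{n\ge0}\chi_nu^n=(1-u)(1+bu)P\qquad(|u|<1/Q).\tag{1}$$

Every $\chi_n$ is a polynomial in $m$. So for any group $C^*$-algebra $A$,
$$PAP=C(\Sigma_A),\qquad\text{where }\Sigma_A\subset\mathbb R\text{ is the spectrum of }m\text{ in }PAP .$$

For $x=go$ put $\delta_x=1_{gK}$. If $x,y$ are at distance $n$ in $X$, then $\delta_x^*\delta_y=\chi_n/\|\chi_n\|_1$. For a maximal clique $C$ this gives
$$\Big(\sum_{x\in C}\delta_x\Big)^*\Big(\sum_{x\in C}\delta_x\Big)=\frac{b+1}{a+1}\big(m+(a+b)P\big).\tag{2}$$
In particular, $\Sigma_A\subset[-a-b,\infty)$.

Finally, *the function $h_t(g)=t^{|g|}$ is positive definite for $-1/b\le t\le1$.* Here is the usual gluing argument. On one clique, the matrix $(t^{\operatorname{dist}(x,y)})$ has eigenvalues $1-t$ and $1+bt$, so it is the Gram matrix of unit vectors $v_x$. Build $X$ by attaching one clique at a time, each along a single vertex $x$. Place the components of the new vectors orthogonal to $v_x$ in new orthogonal directions. Then $\langle v_y,v_z\rangle=\langle v_y,v_x\rangle\langle v_x,v_z\rangle=t^{\operatorname{dist}(y,z)}$ for old $y$ and new $z$.

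## 3. Moving a pole

Let $\psi=\langle\pi(\cdot)\xi,\xi\rangle$ be a continuous positive definite function. Let $\nu_\psi$ be the spectral measure of $\pi(m)$ at the vector $\pi(P)\xi$. If $\psi\in A^*$, then $\nu_\psi$ represents the restriction of $\psi$ to $PAP$, so $\operatorname{supp}\nu_\psi\subset\Sigma_A$. Put
$$F_\psi(u)=\sum_{n\ge0}\langle\psi,\chi_n\rangle u^n,\qquad \gamma(u)=\frac1u+Qu,\qquad I=[-2\sqrt Q,\,2\sqrt Q].$$
Solving (1) for the sum and applying $\psi$, we obtain for small $u\neq0$
$$F_\psi(u)=w(u)\int\frac{d\nu_\psi(x)}{\gamma(u)-x},\qquad\text{where } w(u)=\frac{(1-u)(1+bu)}u .\tag{3}$$

The function $\gamma$ maps the half-disc $D=\{|u|<Q^{-1/2},\ \operatorname{Im}u>0\}$ conformally onto the lower half-plane. It maps the open upper semicircle onto the interior of $I$, and the real points with $0<|u|<Q^{-1/2}$ onto $\mathbb R\setminus I$. So (3) continues $F_\psi$ holomorphically to $D$. Since $b\le\sqrt Q$, the factor $w$ has no zero with $|u|<Q^{-1/2}$.

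**Lemma 5.** *Let $\psi$ be as above and let $A$ be a group $C^*$-algebra.*

*(i) If the series $F_\psi$ converges for $|u|<r$, where $0<r\le Q^{-1/2}$, then $\operatorname{supp}\nu_\psi\subset[-\gamma(r),\gamma(r)]$.*

*(ii) If $\psi\in A^*$ and $F_\psi$ is rational with a real pole $u_0$, where $|u_0|<Q^{-1/2}$, then $\gamma(u_0)\in\Sigma_A$.*

*(iii) $I\subset\Sigma_A$.*

*Proof.* (i) The function $F_\psi/w$ is holomorphic for $0<|u|<r$ and real for real $u$. By (3), the Cauchy transform of $\nu_\psi$ extends continuously, with real values, to $\mathbb R\setminus[-\gamma(r),\gamma(r)]$. Apply Stieltjes inversion.

(ii) Otherwise the right side of (3) would stay bounded as $u\to u_0$ in $D$.

(iii) The function $\psi=1_K$ is a coefficient of the regular representation, so it lies in $A^*$. It has $F_\psi=1$. Let $u$ lie on the open upper semicircle. If $\gamma(u)\notin\Sigma_A$, then (3) holds at $u$ by continuity, and the integral is real. This is impossible, because $w(u)=\gamma(u)+b-1-(Q+b)u$ is not real. ∎

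Put $\rho_p=Q^{1/p}+Q^{1-1/p}$. The map $p\mapsto\rho_p$ is an increasing bijection from $[2,\infty]$ onto $[2\sqrt Q,Q+1]$. Write $\Sigma_p$ for $\Sigma_A$ when $A=C^*_{L^{p+}}(G)$.

**Proposition 6.** $\Sigma_p=[-\min(\rho_p,a+b),\ \rho_p]$.

*Proof.* Let $\pi$ be an $L^s$-representation, with $2\le s\le\infty$. For a dense set of vectors $\xi$, the function $\psi=\langle\pi(\cdot)\xi,\xi\rangle$ lies in $L^s(G)$. Hölder's inequality gives $\langle\psi,\chi_n\rangle=O(Q^{n(1-1/s)})$. By Lemma 5(i) with $r=Q^{1/s-1}$, the measure $\nu_\psi$ is supported in $[-\rho_s,\rho_s]$. By density, $\|\pi(m)\|\le\rho_s$. Let $s\downarrow p$, or take $s=\infty$ if $p=\infty$. Together with (2), this proves "$\subset$".

Conversely, let $t\in[-1/b,1]$ satisfy $Q^{-1/2}<|t|\le Q^{-1/p}$. Then $h_t$ and its two-sided translates lie in $L^s(G)$ for all $s>p$. So its GNS representation is $L^s$ for all $s>p$, and $h_t\in C^*_{L^{p+}}(G)^*$. Summing a geometric series gives
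$$F_{h_t}(u)=\frac{1+btu}{1-Qtu}.$$
By Lemma 5(ii), $Qt+1/t\in\Sigma_p$. These points and $I$ fill the stated interval. ∎

**Proof of Theorem 2.** The element $m$ has norm $\rho_p$ in $C^*_{L^{p+}}(G)$ and norm $\rho_q<\rho_p$ in $C^*_{L^{q+}}(G)$. An injective $*$-homomorphism would be isometric. ∎

The next proposition replaces all the K-theory.

**Proposition 7.** *If $A^*$ is an ideal of $B(G)$, then $\Sigma_A$ is an interval. If $b=1$, this interval is symmetric about $0$.*

*Proof.* For $\lambda\in\Sigma_A$, the state $f\mapsto(PfP)(\lambda)$ of $A$ is given by a positive definite function $\varphi_\lambda\in A^*$. Its measure is the point mass at $\lambda$, so (3) gives
$$F_{\varphi_\lambda}(u)=\frac{w(u)}{\gamma(u)-\lambda}.$$
Suppose $\lambda\notin I$. Write $\lambda=\gamma(u_0)$ with $u_0$ real and $0<|u_0|<Q^{-1/2}$. Then $u_0$ is a pole of $F_{\varphi_\lambda}$.

For $t\in[-1/b,1]$, the product $h_t\varphi_\lambda$ is positive definite. It lies in the ideal $A^*$, and
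$$F_{h_t\varphi_\lambda}(u)=F_{\varphi_\lambda}(tu).$$
By Lemma 5(ii), $\gamma(u_0/t)\in\Sigma_A$ whenever $|t|>|u_0|\sqrt Q$. As $t$ decreases from $1$ to $|u_0|\sqrt Q$, these points sweep out the segment from $\lambda$ to $I$. Since $I\subset\Sigma_A$, the set $\Sigma_A$ is an interval. If $b=1$, the value $t=-1$ gives $-\lambda\in\Sigma_A$. ∎

## 4. Independence, and the proof of Theorem 1

From now on $G$ has the independence property. Let $U_N$ be the pointwise stabiliser of the ball of radius $N$ about $o$ in $T$. These compact open subgroups form a neighbourhood basis of the identity. So every nonzero representation has a unit vector fixed by some $U_N$.

**Lemma 8.** *If $\pi(P)=0$ and $\xi$ is a $U_N$-fixed unit vector, then $|\langle\pi(g)\xi,\xi\rangle|\le a^{2N+1-|g|}$ for all $g\in G$.*

*Proof.* For a compact subgroup $M$, let $[M]$ be the projection onto the $M$-fixed vectors.

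First let $e\ne e'$ be edges of $T$ at a vertex $v\in X$. For each of the $a+1$ edges $f$ at $v$, choose $k_f\in G_v$ with $k_fe=f$. By (T2) we may take $k_f\in G_{e'}$ whenever $f\ne e'$. Since $G_v$ is conjugate to $K$,
$$\sum_f\pi(k_f)[G_e]=(a+1)[G_v]=0 .$$
Multiplying on the left by $[G_{e'}]$ gives $a[G_{e'}][G_e]=-[G_{e'}]\pi(k_{e'})[G_e]$. Hence
$$\big\|[G_{e'}][G_e]\big\|\le1/a.\tag{4}$$

We may assume $|g|>2N+1$. Let $e_1,\dots,e_L$ be the edges of the geodesic in $T$ from $o$ to $go$. Let $H_i^-$ and $H_i^+$ be the sides of $e_i$ containing $o$ and $go$ respectively, and put $E_i^\pm=[R(H_i^\pm)]$. The projections $E_i^-$ decrease with $i$, and the $E_i^+$ increase. Independence gives $[G_{e_i}]=E_i^-E_i^+=E_i^+E_i^-$. It follows by induction on $j$ that
$$[G_{e_j}]\cdots[G_{e_{i+1}}][G_{e_i}]=E_j^-E_i^+\qquad(i\le j),\tag{5}$$
because
$$E^+_{j+1}E^-_{j+1}\cdot E_j^-E_i^+=E^+_{j+1}E^-_{j+1}E_i^+=E^-_{j+1}E^+_{j+1}E_i^+=E^-_{j+1}E_i^+ .$$

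Take $i=N+1$ and $j=L-N$. Then $R(H_i^+)\subset U_N$ and $R(H_j^-)\subset gU_Ng^{-1}$, so
$$\langle\xi,\pi(g)\xi\rangle=\langle E_j^-E_i^+\xi,\pi(g)\xi\rangle .$$
The whole geodesic contains $|g|+1$ points of $X$. At least $|g|-2N-1$ of them are interior vertices of the path $e_i,\dots,e_j$. The norm of (5) is at most $\prod_{k=i}^{j-1}\|[G_{e_{k+1}}][G_{e_k}]\|$, so (4) completes the proof. ∎

**Corollary 9.** *Every irreducible representation $\pi$ with $\pi(P)=0$ is tempered, that is, it extends to $C^*_r(G)$. If $a>b$, it is contained in the regular representation.*

*Proof.* Let $\psi$ be the coefficient in Lemma 8. If $a>b$, then $a^2>Q$, so $\psi\in L^2(G)$ and Godement's theorem applies. If $a=b$, that theorem applies to $h_t\psi$ for $0<t<1$. Letting $t\to1$ gives $|\langle\psi,f\rangle|\le\|f\|_r$ for $f\in C_c(G)$. So $\psi$ is a state of $C^*_r(G)$, and its GNS representation is $\pi$. ∎

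**Proof of Theorem 1.** By Lemma 5(iii) and Proposition 7, $\Sigma_A$ is an interval with $I\subset\Sigma_A\subset\Sigma_\infty=[-a-b,Q+1]$. Its right endpoint is $\rho_p$ for a unique $p\in[2,\infty]$. Since $T$ is homogeneous, either $b=1$ or $a=b$. If $b=1$, the left endpoint is $-\rho_p$ by symmetry. If $a=b$, it is $-a-b=-2\sqrt Q$. In both cases Proposition 6 gives $\Sigma_A=\Sigma_{A'}$, where $A'=C^*_{L^{p+}}(G)$.

Let $\pi$ be an irreducible representation of $A$. If $\pi(P)=0$, it extends to $A'$ by Corollary 9. Otherwise take a $K$-fixed unit vector $\xi$. For $f\in C_c(G)$ the element $PfP$ is a polynomial in $m$, so
$$|\langle\pi(f)\xi,\xi\rangle|=|\langle\pi(PfP)\xi,\xi\rangle|\le\|PfP\|_A=\|PfP\|_{A'}\le\|f\|_{A'} .$$
By the GNS construction, $\pi$ again extends to $A'$. Hence $\|\cdot\|_A\le\|\cdot\|_{A'}$, and exchanging the roles of $A$ and $A'$ gives equality. Uniqueness of $p$ is Theorem 2. ∎

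*Remark.* Independence was used only through the first assertion of Corollary 9, and a finite kernel for the action on $T$ changes nothing. For $\mathrm{SL}(2,\mathbb Q_\ell)$ with $\ell$ an odd prime, that assertion is the classical fact quoted in [HLS]. So their version of Theorem 1 for these groups follows in the same way.

## 5. Supplement: abstract isomorphism

Put $\lambda_0=-a-b$. We prove the following exact criterion. The obstruction comes from non-Hausdorff points of the unitary dual, which are described by Semal [Sem].

**Proposition 10.** *Let $A\ne C^*(G)$ be a group $C^*$-algebra whose dual is an ideal. Then $A\cong C^*_r(G)$ if and only if $\lambda_0\notin\Sigma_A\setminus I$.*

**Proof of Theorem 3 from Proposition 10.** In (i), either $a=b$ or $b=1$. If $a=b$, then $\lambda_0\in I$. If $b=1$, Theorem 1 gives $\Sigma_A=[-\rho_p,\rho_p]$ with $\rho_p<Q+1=a+b$, so $\lambda_0\notin\Sigma_A$.

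In (ii), $a>b\ge2$, so $\lambda_0\notin I$. The lower bound on $p$ says that $\rho_p\ge a+b$, so $\lambda_0\in\Sigma_p$. The algebra $C^*_{L^{p+}}(G)$ differs from $C^*(G)$ by Theorem 2. Its dual is an ideal, since the tensor product of an $L^s$-representation with any representation is again $L^s$. ∎

**Proof of Proposition 10.** For $\lambda\in\Sigma_A$, let $(\pi_\lambda,\mathcal H_\lambda)$ be the GNS representation of $\varphi_\lambda$. Thus $\mathcal H_\lambda$ is the separated completion of $\operatorname{span}\{\delta_x:x\in X\}$ for the form $\langle\xi,\eta\rangle=(\eta^*\xi)(\lambda)$. We use the standard correspondence between representations of $A$ and of the corner $PAP$. It says that $\lambda\mapsto\pi_\lambda$ is a homeomorphism from $\Sigma_A$ onto $\{\pi\in\widehat A:\pi(P)\ne0\}$.

*Step 1: an orthogonal decomposition.* For a vertex $v$ of $T$ outside $X$, put $\delta_v=\sum_{x\sim v}\delta_x$, where $\sim$ is adjacency in $T$. Then $\pi_\lambda(g)\delta_v=\delta_{gv}$ for all vertices $v$. In $\mathcal H_\lambda$, the sum $\sum_{y\sim v}\delta_y$ is a scalar multiple of $\delta_v$. The scalar is $\lambda$ if $b=1$. Otherwise it is $\lambda+a+b$ for $v\in X$, and $1$ for $v\notin X$.

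Root $T$ at $o$. Let $W_v\subset\mathcal H_\lambda$ consist of the vectors $\sum c_y\delta_y$, where $y$ runs over the children of $v$ and $\sum c_y=0$. By the preceding relation and induction on the distance from $o$, every $\delta_y$ lies in the span of $\delta_o$ and the spaces $W_v$.

A vertex $z$ that is not a proper descendant of $v$ is equidistant from the children of $v$. So $\delta_z\perp W_v$ by (T1). Therefore
$$\mathcal H_\lambda=\mathbb C\delta_o\oplus\bigoplus_vW_v .$$
Again by (T1), on $W_v$ we have $\|\sum c_y\delta_y\|^2=\Delta_v(\lambda)\sum|c_y|^2$. Here $\Delta_v(\lambda)=\frac12\|\delta_y-\delta_{y'}\|^2$ for any two distinct children $y,y'$, and this is a polynomial in $\lambda$.

We claim that $\Delta_v(\lambda)>0$ for $\lambda\in\Sigma_A\setminus\{\lambda_0\}$. Suppose $\delta_y=\delta_{y'}$ in $\mathcal H_\lambda$. Translating this equality and using (T1), we see that all vertices at even distance from $y$ give the same vector. So $\delta_y$ is fixed by the parity-preserving subgroup of $G$, which has index at most two.

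If $\delta_y\ne0$, then $\pi_\lambda$ contains a $\pm1$-valued character. The ideal $A^*$ then contains its square $1$, contrary to $A\neq C^*(G)$. So $\delta_y=0$. This forces $y\notin X$, and then $\lambda=\lambda_0$ by (2). The claim follows.

Let $P_N$ be the normalised indicator function of $U_N$, so that $P_0=P$. If $v$ is at distance at least $N$ from $o$, then $U_N\cap G_v$ is transitive on the children of $v$. This follows from (T2) and independence, or from (T1) if $v=o$. Hence $\pi_\lambda(P_N)$ kills $W_v$. It follows that
$$\pi_\lambda(P_N)\text{ is the projection onto }\ \mathbb C\delta_o\oplus\bigoplus_{\operatorname{dist}_T(o,v)<N}W_v.\tag{6}$$

*Step 2: a model for $A$.* Put $\Sigma^\circ=\Sigma_A\setminus\{\lambda_0\}$. For each $v$, fix an orthonormal basis of the space of coefficient vectors $(c_y)$ with sum zero. Dividing the corresponding vectors by $\Delta_v(\lambda)^{1/2}$ identifies every $\mathcal H_\lambda$, $\lambda\in\Sigma^\circ$, with one space $\ell^2$.

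By (6), for $f\in C_c(G)$ the operator $\pi_\lambda(P_NfP_N)$ is a matrix of fixed finite size, with entries continuous in $\lambda$. The elements $P_NfP_N$ are dense in $A$. So $f\mapsto(\pi_\lambda(f))_\lambda$ maps $A$ into $C_b(\Sigma^\circ,\mathcal K)$, where $\mathcal K$ denotes the compact operators on $\ell^2$.

Let $J$ be the closed ideal of $A$ generated by $C_0(\Sigma^\circ)\subset PAP$. Our map sends $J$ into $C_0(\Sigma^\circ,\mathcal K)$, since it does so on generators. It is injective on $J$, because the irreducible representations of $J$ are the $\pi_\lambda$ with $\lambda\in\Sigma^\circ$.

It also maps $J$ onto $C_0(\Sigma^\circ,\mathcal K)$. Indeed, let $\eta,\eta'\in C_c(G)P$ be unnormalised basis vectors and let $\phi\in C_c(\Sigma^\circ)$. The elements $\eta\phi\eta'^*$ give every matrix unit multiplied by every function in $C_c(\Sigma^\circ)$.

We obtain an embedding
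$$A\hookrightarrow C_b(\Sigma^\circ,\mathcal K)\oplus A/J\quad\text{whose image contains }C_0(\Sigma^\circ,\mathcal K)\oplus0.\tag{7}$$
The algebra $A_r=C^*_r(G)$ has $\Sigma_{A_r}=I$, since $I\subset\Sigma_{A_r}\subset\Sigma_2=I$. The same construction applies to it, with $I^\circ=I\setminus\{\lambda_0\}$ and an ideal $J_r$.

*Step 3: the case $\lambda_0\notin\Sigma_A\setminus I$.* The irreducible representations of $A/J$ are those that kill $P$, together with $\pi_{\lambda_0}$ if $\lambda_0\in I$. By Corollary 9 they are all tempered. So $A/J=A_r/J_r$ canonically.

By Proposition 7 there is an increasing homeomorphism $\theta:I\to\Sigma_A$. If $\lambda_0\in I$, it is the left endpoint of both intervals, and we take $\theta$ to be the identity near it. After reparametrising by $\theta$, (7) embeds both $A$ and $A_r$ in $C_b(I^\circ,\mathcal K)\oplus A_r/J_r$.

The two images of any $f\in C_c(G)$ differ by an element of $C_0(I^\circ,\mathcal K)\oplus0$, and this ideal lies in both embedded algebras. By density the embedded algebras coincide. Thus $A\cong A_r$.

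*Step 4: the case $\lambda_0\in\Sigma_A\setminus I$.* As observed in deducing Theorem 3(i), this forces $a>b\ge2$. Since $I^\circ=I$, (7) gives
$$A_r\cong C(I,\mathcal K)\oplus A_r/J_r .$$
By Corollary 9, the irreducible representations of the second summand occur in the separable space $L^2(G)$. So there are only countably many of them.

An isomorphism $A\cong A_r$ would therefore carry the connected uncountable set $\{\pi_\lambda:\lambda\in\Sigma_A\}$ continuously into the spectrum $I$ of the first summand. Then $\lambda\mapsto\|\pi_\lambda(f)\|$ would be continuous on the interval $\Sigma_A$ for every $f\in A$.

But by (6), $\pi_\lambda(P_1-P_0)$ is the projection onto $W_o$. This space is nonzero for $\lambda\ne\lambda_0$ by Step 1, and zero for $\lambda=\lambda_0$ by (2). Hence $A\not\cong A_r$. ∎

For example, let $G$ be the full automorphism group of the tree of degree $(5,3)$. Then $C^*_{L^{p+}}(G)\cong C^*_r(G)$ for $2\le p<3$, but not for $3\le p<\infty$.
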